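# Small minimal clusters in Finsler manifolds have a sublinear number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nardulli and Pratelli proved that a minimal $m$-cluster of small volume in a compact $N$-dimensional Finsler manifold has at most $m$ components. We lower this bound to $C_Nm/\log m$ for large $m$. The Finsler structure need only be Lipschitz, and may be irreversible or crystalline. We also show that the dependence on $N$ is necessary: in high dimension, $\lceil m/2\rceil$ components occur.

## 1. Results

Let $M$ be a closed connected manifold of dimension $N\ge2$, with a measure of positive $C^{1,1}$ density. A Finsler structure is given by convex bodies $K_p\subset T_pM$ containing $0$ in their interiors. We assume only that their support functions $h(p,\cdot)$ form a locally Lipschitz function on $T^*M$. This includes the manifolds of [NP]. We use $C^{1,1}$ charts in which the measure is Lebesgue measure. In such a chart the perimeter of a set is $P(X)=\int_{\partial^*X}h(x,\nu_X)\,d\mathcal H^{N-1}$.

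An *$m$-cluster* $E=(E_1,\dots,E_m)$ consists of disjoint, possibly empty, sets of finite perimeter. We call the indices *labels* and put
$$U_E=\bigcup_jE_j,\qquad P(E)=\tfrac12\Big(P(U_E)+\sum_jP(E_j)\Big).$$
A cluster is *minimal* if it minimizes $P$ for its volumes $v_j=|E_j|$. A set is *indecomposable* if it cannot be split into two sets of positive volume whose perimeters add up to its own.

### Previous results

- Nardulli and Pratelli [NP, Theorem A] proved that, for $C^2$ structures, a minimal $m$-cluster of small volume has at most $m$ components. To my knowledge this is the best general bound so far.
- They proved connectedness for Riemannian and almost Riemannian manifolds. They conjectured it for *fixed-norm* manifolds, where all $K_p$ agree up to volume-preserving linear maps. A proof of that conjecture is reported in [CP, Theorem 1.1], which credits a paper cited there as [FPP]. I have not seen that paper.
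- Carazzato and Pratelli [CP] constructed disconnected small minimal clusters in every dimension. As described in [NP, §5], the example has large $m$ and two components.

### New results

Let $\Delta(p,q)$ be the infimum of $\log\lambda$ over those $\lambda\ge1$ for which there is a volume-preserving linear map $L:T_pM\to T_qM$ such that each of $LK_p$ and $K_q$ lies in a translate of $\lambda$ times the other. This is a pseudometric, and it vanishes on fixed-norm manifolds. Let $\mathcal N(\delta)$ be the least number of sets of $\Delta$-diameter at most $\delta$ that cover $M$.

**Theorem 1.** *There is a constant $C_N$, depending only on $N$, with the following property. For every $M$ and $m$ there is $\varepsilon>0$ such that, for every minimal $m$-cluster $E$ with $0<|U_E|<\varepsilon$, the set $U_E$ is a finite union of indecomposable sets with disjoint supports. The number $k$ of these components satisfies*
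$$k\le \mathcal N(\delta)+\frac{C_N\,m}{\log(1/\delta)}\qquad\text{for all }\delta\in(0,1).\tag{1}$$
*Moreover:*

*(a) $k\le C_N\,m/\log m$ whenever $m\ge m_0(M)$;*

*(b) $k\le C_N\,m/\log\log m$ for every $M$ and every $m\ge3$;*

*(c) $k=1$ if $\Delta\le e^{-C_Nm}$ on $M\times M$.*

*The diameters of the components tend to zero with $|U_E|$.*

**Theorem 2.** *Let $m\ge3$ and $N\ge N_0(m)$. There are a smooth, reversible, strongly convex Finsler structure on the torus $\mathbb T^N$ and a vector $v\in(0,\infty)^m$ such that, for all small $t>0$, every minimal cluster with volumes $tv$ has at least $\lceil m/2\rceil$ components.*

So the largest possible number of components is $o(m)$ in each fixed dimension, while the dimension-free bound $m$ of [NP] is sharp up to a factor $2$. In particular, three chambers can already be disconnected. In (c), what is new is the explicit tolerance and the Lipschitz hypothesis; the $C^2$ fixed-norm case is credited above. We do not determine the optimal growth in fixed dimension, and we do not settle the case $m=2$.

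### Method

Two components with $\delta$-close norms can be glued at about $\log(1/\delta)$ different dyadic scales. Gluing at scale $\rho$ saves perimeter of order at least $\rho^{N-1}$, but destroys some volume. By minimality, some of this volume must be expensive to restore. We show that, on average, each label is expensive at only $O(1)$ scales.

Volume restoration and the localization scheme of §4 go back to Almgren [A]; see [Ma, Chapter 29]. Attaching one component to a flat part of another is an idea used in [NP]. The idea of letting different chambers prefer different norms is from [CP]. No result of [NP] or [CP] is used.

## 2. Notation

We use the standard theory of sets of finite perimeter [Ma], and identify sets with their points of density one. Put $\alpha=1-1/N$, and let $\operatorname{Per}$ denote Euclidean perimeter. In a chart, let $\mu_E$ be $\mathcal H^{N-1}$ restricted to the *interfaces* $\bigcup_j\partial^*E_j$, and let $\|\mu_E\|$ be its mass. Then $\sum_j\operatorname{Per}(E_j;\cdot)\le2\mu_E$. With $h_s(x,\nu)=\frac12(h(x,\nu)+h(x,-\nu))$,
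$$P(E)=\int_{\partial^*U_E}h(x,\nu)+\sum_{j<l}\int_{\partial^*E_j\cap\partial^*E_l}h_s(x,\nu).\tag{2}$$
For an open cube or ball $Q$ of size $\rho$, the Sobolev inequality gives
$$|X\cap Q|^\alpha\le C\big(\operatorname{Per}(X;Q)+|X\cap Q|/\rho\big).\tag{3}$$
A *part* of a cluster is its intersection with a set of finite perimeter. For a cluster $D$ put
$$W_\rho(D)=\sum_j\big(\operatorname{Per}(D_j)+|D_j|/\rho\big).$$

A *patch* is a volume-preserving chart with domain $B_R=B(0,R)$ in which, after subtracting a fixed linear function of $\nu$ from $h$,
$$\kappa^{-1}|\nu|\le h(x,\nu)\le\kappa|\nu|,\qquad |h(x,\nu)-h(y,\nu)|\le |x-y||\nu|/R.$$
The subtraction does not change $P$ on clusters compactly contained in the patch. Unless stated otherwise, the constants $c,C>0$ depend only on $N$ and $\kappa$. In particular they do not depend on $m$.

Finally, define
$$\theta_r(E)=\sup_x\frac{\mu_E(B(x,r))}{r^{N-1}},\qquad \Theta_\rho(E)=\max_{q=0,1,2,\dots}2^{-q/2}\theta_{2^q\rho}(E).$$
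The definition and a sum over dyadic annuli give
$$\Theta_{2^q\rho}\le2^{q/2}\Theta_\rho,\qquad \rho\int\frac{d\mu_E(y)}{(\rho+|x-y|)^N}\le C\,\Theta_\rho(E).\tag{4}$$

## 3. Restoring many volumes at once

Adding volume $\rho^N$ as a separate ball costs perimeter of order $\rho^{N-1}$. It costs much less if the label is already present at a larger scale.

**Lemma 3.** *Let $G$ be a cluster in the ball $B_{R/2}$ of a patch, and let $m\rho\le cR$. For each $j$ in a set $I$ of labels, let $0\le d_j\le\rho^N$, and let $Q_j$ be a cube of side $\rho_j\ge\rho$ such that*
$$|G_j\cap Q_j|\ge u_j\rho_j^N>0,\qquad \beta_j:=\frac{1+\Theta_{\rho_j}(G)}{u_j}\Big(\frac\rho{\rho_j}\Big)^{3/4}\le c.$$
*Put $d_j=0$ for $j\notin I$. Then there is a cluster $G'$ compactly contained in the patch such that the numbers $r_j=|G_j|+d_j-|G_j'|$ are nonnegative and*
$$\sum_jr_j^\alpha\le C\rho^{N-1}\sum_{j\in I}\beta_j,\qquad P(G')\le P(G)+C\rho^{N-1}\sum_{j\in I}\beta_j.$$

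*Proof.* Put $\mu=\mu_G$ and $\sigma=\ell\rho$. The large constant $\ell=\ell(N)$ is fixed in Step 4, and $c$ is chosen afterwards. We may assume $2\sigma\le\rho_j$ for all $j\in I$.

*Step 1: centres.* Let $\Phi(x)=\sigma\int(\sigma+|x-y|)^{-N}d\mu(y)$. If $q_j$ is the centre of $Q_j$, then
$$\int_{Q_j}\frac{dx}{(\sigma+|x-y|)^N}\le \frac{C\rho_j^N\log(2+\rho_j/\sigma)}{(\rho_j+|q_j-y|)^N}.$$
By (4), the mean of $\Phi$ over $G_j\cap Q_j$ is at most $C_\ell\beta_j$. For $|z|\le2\sigma$, the translation estimate for BV functions gives
$$\int_{Q_j}|1_{G_j}(x+z)-1_{G_j}(x)|\,dx\le C\sigma\rho_j^{N-1}\Theta_{\rho_j}(G).$$
Averaging over $z$, we find $x_j\in G_j\cap Q_j$ such that, with $B_j=B(x_j,2\sigma)$,
$$\Phi(x_j)+|B_j\setminus G_j|/|B_j|\le C_\ell\beta_j\le4^{-N-1}.\tag{5}$$
Distinct centres are at least $3\sigma$ apart. Otherwise two of the balls would share a ball of radius $\sigma/2$, contradicting (5).

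*Step 2: cleaning.* The relative isoperimetric inequality and (5) give
$$\frac{|B_j\setminus G_j|}{\sigma}+|B_j\setminus G_j|^\alpha+\sum_{l\ne j}|G_l\cap B_j|^\alpha\le C\mu(B_j)\le C_\ell\beta_j\rho^{N-1}.\tag{6}$$
If $d_j\le|B_j\setminus G_j|$, remove $j$ from $I$ and count $d_j$ in $r_j$.

For each remaining $j$, choose a generic radius $s_j\in(\sigma,3\sigma/2)$ whose sphere about $x_j$ meets the complement of $G_j$ in area at most $C\mu(B_j)$. Give the whole ball $B(x_j,s_j)$ the label $j$, and count the volumes overwritten in the corresponding $r_l$. These balls are disjoint. By (6), the quantity $\sum r_l^\alpha$, the area of the new interfaces and the increase of $P$ are all at most $C_\ell\rho^{N-1}\sum\beta_j$.

It remains to add to each label $j\in I$ the volume $a_j=d_j-|B(x_j,s_j)\setminus G_j|\in[0,\rho^N]$.

*Step 3: the centres are sparse.* We claim that
$$\chi(y):=\sum_{j\in I}\frac{\rho^N}{(\sigma+|y-x_j|)^N}\le C\ell^{-N}\qquad\text{for all }y,\tag{7}$$
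with $C$ independent of $\ell$. If $x_i$ is the centre nearest to $y$, then $\chi(y)\le2^N\chi(x_i)$.

For $s\ge\sigma$, let $n(s)$ count the centres within distance $s$ of $x_i$. Each corresponding chamber of $G$ has volume at least $c\sigma^N$ in $B(x_i,3s)$, and at most one fills more than half of this ball. The relative isoperimetric inequality gives $n(s)\le1+C\sigma^{1-N}\mu(B(x_i,3s))$. Summing over $s=2^q\sigma$,
$$\chi(x_i)\le C\rho^N\sum_ss^{-N}n(s)\le C\ell^{-N}(1+\Phi(x_i)),$$
which proves (7).

*Step 4: inflation.* The map
$$T_{x,a}(y)=x+(y-x)\Big(1+\frac{a}{\omega_N\max(|y-x|,\sigma/2)^N}\Big)^{1/N}$$
increases the volume of $B(x,\sigma/2)$ by $a$ and preserves volume outside this ball. It satisfies
$$|DT_{x,a}(y)-\mathrm{Id}|\le Ca(\sigma+|y-x|)^{-N},\qquad |T_{x,a}(y)-y|\le Ca(\sigma+|y-x|)^{1-N}.$$
Number $I$ as $1,2,\dots$, and put $S_0=\mathrm{id}$ and $S_j=T_{S_{j-1}(x_j),a_j}\circ S_{j-1}$.

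Suppose $|DS_l-\mathrm{Id}|\le1/2$ for all $l<j$. These maps then shrink distances by at most a factor $2$, so the chain rule gives $|DS_j-\mathrm{Id}|\le e^{C\chi}-1$. By (7), this is at most $1/2$ for a suitable $\ell(N)$, and the induction continues.

In particular, $S_{j-1}(B(x_j,s_j))$ contains the closed ball of radius $\sigma/2$ about $S_{j-1}(x_j)$. So the $j$-th map adds exactly $a_j$ to label $j$ and changes no other chamber volume.

The final map $S$ is smooth near all interfaces. On $B_R$ it satisfies $|DS-\mathrm{Id}|\le C\chi$ and $|S(y)-y|\le C\min(m\rho,R\chi(y))$. Hence the image cluster stays in the patch. By the area formula, $P$ increases by at most $C$ times the integral of $\chi$ over the interfaces. The old interfaces contribute at most $\rho^N\sigma^{-1}\sum\Phi(x_j)$ to this integral, and those created in Step 2 contribute at most their area. Now (5) and (6) finish the proof. ∎

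## 4. Localization

Fix an auxiliary Riemannian metric on $M$.

**Lemma 4.** *There is $n=n(M,m)$ such that every minimal $m$-cluster $E$ of sufficiently small total volume $\tau^{2N}$ is supported in $n$ closed balls of radius $(m+1)\tau$.*

*Proof.* In this proof, constants may depend on $M$ and $m$. We begin with two remarks.

First, replacing $E$ inside a coordinate cube by $m+1$ parallel slabs of the appropriate volumes shows that $\mu_E(B(x,r))\le Cr^{N-1}$.

Second, every point is the centre of patches of all small radii, with uniform $\kappa$ and uniform bi-Lipschitz constants. Any $n$ points lie in the inner balls $B_{R/4}$ of disjoint patches with $R\ge R(n)>0$. To see this, start with very small patches at all the points. As long as two patches meet, discard one and multiply all radii by a fixed large factor. Starting small enough also leaves room for a spare patch.

Thus, for small $\tau$, Lemma 3 applies patch by patch to clusters within distance $(m+1)\tau$ of these points. Missing volumes $r_j$ can be supplied as balls in the spare patch at cost $C\sum r_j^\alpha$. The constants do not depend on $n$.

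We construct finite sets $S_l\subset M$ of bounded cardinality and sets $I_l$ of $l$ labels, starting with $S_0=I_0=\emptyset$. Put $V_l(t)=|U_E\cap\{\operatorname{dist}(\cdot,S_l)>t\}|$. For each $j\in I_l$ we require a ball $B_j$ of radius $\rho_j\le\tau$ with
$$|E_j\cap B_j|\ge c_0\rho_j^N,\qquad V_l(l\tau)\le\zeta\rho_j^N.\tag{8}$$
The constants $c_0$ and $\zeta<c_0/2$ are chosen below, in that order. If $V_l((l+1)\tau)=0$, the lemma holds and we stop.

Otherwise, note that $V_l^{1/N}\le\tau^2$. So there is a generic $t\in(l\tau,(l+1)\tau)$ with $|V_l'(t)|\le C\tau\rho^{N-1}$, where $\rho^N=V_l(t)>0$. Cut $E$ at distance $t$ from $S_l$ into an inner part $G$ and an outer part $F$. The isoperimetric inequality and the coarea formula give
$$c\rho^{N-1}\le P(F)\le P(E)-P(G)+C\tau\rho^{N-1}.$$
Replacing $F$ by balls and using minimality gives $P(F)\le C\rho^{N-1}$.

Alternatively, restore the labels in $I_l$ by Lemma 3 and the other labels by balls. By (8), we have $|G_j\cap B_j|\ge c_0\rho_j^N/2$ for $j\in I_l$. Also $\Theta_{\rho_j}(G)\le C$ in every patch. Hence $\beta_j\le Cc_0^{-1}\zeta^{3/(4N)}$, and
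$$c\rho^{N-1}\le C\big(\tau+c_0^{-1}\zeta^{3/(4N)}\big)\rho^{N-1}+C\sum_{j\notin I_l}|F_j|^\alpha .$$
For small $\zeta$ and $\tau$, some label $j\notin I_l$ therefore has $|F_j|\ge c\rho^N$, with $c$ independent of $c_0$ and $\zeta$.

Cover $M$ by balls $B$ of radius $\rho$ with bounded overlap. For $X=F_j$ and for $X=U_F$, (3) gives $\sum_B|X\cap B|^\alpha\le C\rho^{N-1}$. So the balls with $|X\cap B|\le b\rho^N$ carry at most $Cb^{1/N}\rho^N$ of the volume of $X$.

Taking $X=F_j$ gives a ball $B_j$ of radius $\rho_j=\rho$ satisfying the first condition in (8), and determines $c_0$. Taking $X=U_F$ gives a number of balls, bounded in terms of $\zeta$, that cover all but $\zeta\rho^N$ of $U_F$. Add their centres to $S_l$ and add $j$ to $I_l$. Then (8) holds for $l+1$.

There are only $m$ labels, so the construction stops with $l\le m$. ∎

## 5. Gluing at a prescribed scale

The next lemma holds for arbitrary clusters, with no minimality or regularity assumption.

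**Lemma 5.** *Let $h$ be independent of $x$, with $\kappa^{-1}|\nu|\le h(\nu)\le\kappa|\nu|$. Let $E,F$ be clusters in $B_s\subset\mathbb R^N$, and let $0<\rho^{N-1}<\min(\|\mu_E\|,\|\mu_F\|)$. One can discard parts $D$ of $E$ and $D'$ of $F$, and translate the rest of $F$ by a vector $|z|\le3s$ that makes it disjoint from the rest of $E$, so that the union $G$ and the number $g=P(E)+P(F)-P(G)$ satisfy:*

*(i) $\rho^{N-1}+W_\rho(D)+W_\rho(D')\le Cg$;*

*(ii) the interfaces of $G$ lie in the union of those of $E$, those of $F+z$, and two hyperplanes;*

*(iii) outside a set of area $C(g+\|\mu_F\|)$, the clusters $G$ and $E$ have the same interfaces, with the same labels on each side.*

*Proof.* Rescale so that $\rho=1$. Rotate so that the minimum $a$ of $h$ on the unit sphere is attained at $e_N$. A small constant $\eta>0$ is fixed at the end.

Intersecting a cluster with a half-space never increases $P$. For generic half-spaces this follows from (2), the divergence theorem and Jensen's inequality. For the others it follows by lower semicontinuity.

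*Step 1: cutting off the top of $E$.* Let $A(t)=\mu_E(\{x_N>t\})$ and $V(t)=|U_E\cap\{x_N>t\}|$, and let $S(t)$ be the area of the section of $U_E$ at height $t$. For a.e. $t$ we have $S\le A$. The cap above height $t$ has $W_1\le3A+V$, and discarding it saves at least $a(A-S)$.

Normalize heights so that $\sup\{t:A(t)>1\}=0$. If $A-S\ge\eta(A+V)$ at some generic $t<0$, discard that cap and place $F$ apart from $E$. Then (i)–(iii) hold.

Assume this never happens. Discard the cap above height $0$, which has $W_1\le C$ by lower semicontinuity and the isoperimetric inequality. Call the remainder $\tilde E$, and put $U=U_{\tilde E}$.

For $t<0$ we have $\mu_{\tilde E}(\{x_N>t\})\le A(t)$, since truncation does not increase the Euclidean perimeter either. Also $V(0)\le C\le CA(t)$. So for a.e. $t<0$,
$$(1-C\eta)A(t)\le S(t)+\eta\,(V(t)-V(0)).$$
Multiply by $e^t$ and integrate over $t<0$. With $Z=\int_Ue^{x_N}dx$, we get $Z>0$ and
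$$\int e^{x_N}d\mu_{\tilde E}\le(1+C\eta)Z,\qquad \int_{\partial^*U}e^{x_N}(1-\nu_N)\le C\eta Z.\tag{9}$$
The second bound follows from the first, because $\int_{\partial^*U}e^{x_N}\nu_N=Z$.

*Step 2: cutting off the bottom of $F$.* Define $A,V,S$ for the bottom caps of $F$, and normalize heights in the same way. Discarding a bottom cap saves at least $aA-\kappa S$. If this is at least $\eta(A+V)$ for a generic cap with $A>1$, we are done as before.

Otherwise the same argument gives a truncation $\tilde F$, obtained by discarding a cap with $W_1\le C$, such that $U'=U_{\tilde F}$ satisfies
$$\int e^{-y_N}d\mu_{\tilde F}\le CZ',\qquad Z':=\int_{U'}e^{-y_N}dy>0.\tag{10}$$
The constants in (9) and (10) do not depend on $\eta$, once $\eta$ is small.

*Step 3: overlaps of definite size.* Let $f(z)=|U\cap(U'+z)|$, a compactly supported Lipschitz function. We claim that, for some $\lambda,c>0$ independent of $\eta$,
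$$\int e^{z_N}(f-\lambda)_+\,dz\ge cZZ'.\tag{11}$$
Use the grid of unit cubes $Q$, with centres $q$. By (3) and (9), $\sum_Qe^{q_N}|U\cap Q|^\alpha\le CZ$. So for a small constant $b$, the cubes with $|U\cap Q|\ge b$ carry at least half of $Z$. By (10), the same holds for $U'$ and $Z'$.

For a pair $Q,Q'$ of such cubes, put $f_{QQ'}(z)=|U\cap Q\cap((U'\cap Q')+z)|$. This function is supported in a cube of side $2$ and has integral $|U\cap Q||U'\cap Q'|\ge b^2$. With $\lambda=2^{-N-1}b^2$, it follows that $\int(f_{QQ'}-\lambda)_+\ge\frac12\int f_{QQ'}$. On its support, $e^{z_N}$ is comparable to $e^{q_N-q_N'}$. Since $(f-\lambda)_+\ge\sum(f_{QQ'}-\lambda)_+$, we obtain (11).

*Step 4: averaging.* Let $G_z$ be the union of $\tilde E$ and the part of $\tilde F+z$ outside $U$. Put $g(z)=P(\tilde E)+P(\tilde F)-P(G_z)$ and
$$\Sigma=\partial^*U\cap(U'+z),\qquad\Sigma'=(\partial^*U'+z)\cap U.$$
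By Fubini's theorem, for a.e. $z$ the interfaces of $\tilde E$ and $\tilde F+z$ meet in zero area. For such $z$, (2) gives
$$g(z)\ge\int_{\Sigma'}h(\nu_{U'})+\int_\Sigma(h-h_s)(\nu_U).$$
The divergence theorem on the overlap, and differentiation of $f$, give for a.e. $z$
$$\int_{\Sigma'}\nu_{U'}=-\int_\Sigma\nu_U=\nabla f(z).$$
Let $\xi$ be a subgradient of $h$ at $-e_N$. Then $g(z)\ge\int_\Sigma\psi(\nu_U)$, where $\psi(\nu)=-\xi\cdot\nu+h(\nu)-h_s(\nu)$. The function $\psi$ is $C$-Lipschitz, and $\psi(e_N)=h_s(e_N)\ge a$. Hence $\psi(\nu)\ge\frac a2\nu_N-C(1-\nu_N)$ on the unit sphere, and
$$g(z)\ge-\frac a2\partial_Nf(z)-C\int_\Sigma(1-\nu_N).$$
Integrate against $e^{z_N}$ over $\{f>\lambda\}$. Integration by parts, Fubini's theorem, (9) and (11) give
$$\int_{\{f>\lambda\}}e^{z_N}g\,dz\ge\frac a2\int e^{z_N}(f-\lambda)_+\,dz-C\eta ZZ'\ge cZZ',$$
once $\eta$ is fixed small enough.

On the other hand, put $Y(z)=\mathcal H^{N-1}(\Sigma)+\mu_{\tilde F+z}(U)+f(z)$. By Fubini's theorem, (9) and (10), we have $\int e^{z_N}Y\,dz\le CZZ'$. So some generic $z$ satisfies
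$$f(z)>\lambda,\qquad g(z)\ge cY(z)\ge c\lambda.$$
Take $G=G_z$. Then $g\ge g(z)$. The two caps have $W_1\le C$, and the part of $\tilde F+z$ inside $U$ has $W_1\le2Y(z)$. This proves (i). Statement (ii) holds by construction.

For (iii), the interfaces that change are those of the cap of $E$, those in $\Sigma$, and those coming from $\tilde F$. Their total area is at most $C(g+\|\mu_F\|)$. Finally, the two clusters overlap, so the translation has length at most $2s$ in the original coordinates. ∎

## 6. Counting scales

To prove Theorem 1 it suffices to take a sequence of minimal $m$-clusters with volumes tending to zero, and to prove the conclusions for all late terms of a subsequence. By Lemma 4, we may assume that the supports converge in the Hausdorff sense to a finite set $\{p_1,\dots,p_k\}$. Write $E$ for a late term and $E^i$ for its part near $p_i$.

Multiplying $h$ by a constant, assume $\min_p|K_p|=1$. Choose $p_0\notin\{p_1,\dots,p_k\}$ with $|K_{p_0}|\le2$. By John's theorem, each $p$ has a volume-preserving chart in which a translate of $K_p$ lies between concentric balls of radii $c_N|K_p|^{1/N}$ and $C_N|K_p|^{1/N}$. Thus $P(E^i)\ge c_N|K_{p_i}|^{1/N}\sum_j|E^i_j|^\alpha$. Comparison with balls near $p_0$ gives $|K_{p_i}|\le C_N$.

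We can therefore fix disjoint patches centred at $p_0,\dots,p_k$ with $\kappa=\kappa(N)$. **In §§6–7 all constants depend only on $N$.** Missing volumes $r_j$ can be supplied in the patch at $p_0$ at cost $C\sum r_j^\alpha$.

Let $\rho$ be an integer power of $2$. A *surgery at scale $\rho$* acts on one or two of the patches $1,\dots,k$ as follows. It discards a part $D$ of their contents and divides the rest into at most two parts. It moves these parts, by volume-preserving $C_0$-Lipschitz affine maps, to disjoint positions in the balls $B_{R/2}$ of those patches. We write the decrease of $P$ as $\gamma\rho^{N-1}$ and call $\gamma$ the *gain*. We require:

- **(S1)** $\rho^{N-1}+W_\rho(D)\le C_0\gamma\rho^{N-1}$.
- **(S2)** If $\Theta_\rho\le\Lambda$ in those patches beforehand, then $\Theta_\rho\le C_0(1+\Lambda)$ afterwards.

Here $C_0=C_0(N)$ is large enough for the three constructions below, none of which depends on Lemma 6. By (S1), $\gamma\ge1/C_0$ and $\rho^{N-1}\le C_0P(E)\to0$.

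**Lemma 6.** *Let $\Lambda\ge2$. Consider a finite family of surgeries, each applied to the original cluster $E$. Suppose that surgeries with the same scale act on disjoint sets of patches, and that every patch acted on at scale $\rho$ has $\Theta_\rho(E^i)\le\Lambda$. Then the sum of all the gains is at most $Cm\log\Lambda$.*

*Proof.* Fix a scale $\rho$ and perform all the surgeries of that scale. Let $G$ be the result, $D$ the whole discarded part, and $\Gamma_\rho$ the total gain. Let $Q$ run over the dyadic cubes of side $\rho$ in all patches, and put
$$a_{Qj}=\frac{|D_j\cap Q|}{\rho^N},\qquad u_j=u_j(\rho)=\max_Qa_{Qj},\qquad s_j=\sum_Qa_{Qj}^\alpha,\qquad t_j=\sum_Qa_{Qj}.$$
Label $j$ has lost volume $t_j\rho^N$. We have $u_j\le\min(1,s_j)$ and $t_j\le u_j^{1/N}s_j$. By (3) and (S1), $\sum_js_j\le C\Gamma_\rho$.

Let $\eta$ and then $\zeta$ be small constants. We divide the labels into three classes.

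- A label is *spread* if $u_j^\alpha\le\eta s_j$. Then $t_j^\alpha\le\eta^{1/N}s_j$. Every label that is not spread has $t_j\le u_j/\eta$.
- A label is *old* if it is not spread and some scale $\rho'$ of the family satisfies $u_j(\rho')\ge u_j/2$ and $\rho/\rho'\le(\zeta u_j/\Lambda)^8$.
- The remaining labels are *new*.

Let $j$ be old. Some cube of side $\rho'$, in a patch with $\Theta_{\rho'}\le\Lambda$, contains volume at least $u_j\rho'^N/2$ of $E_j$. For small $\zeta$, the volume of label $j$ discarded at scale $\rho$ is at most $u_j\rho^N/\eta\le u_j\rho'^N/4$. The rest is moved by at most two $C_0$-Lipschitz maps. So some cube of side $\rho'$ contains volume at least $cu_j\rho'^N$ of $G_j$.

The patch containing this cube is either the original patch left unchanged, or a patch acted on at scale $\rho$. In both cases it has $\Theta_{\rho'}(G)\le C\Lambda(\rho'/\rho)^{1/2}$, by (S2) and (4). Hence Lemma 3 applies to the old labels, patch by patch, at scale $\eta^{-1/N}\rho$, with
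$$\beta_j\le C_\eta\frac\Lambda{u_j}\Big(\frac\rho{\rho'}\Big)^{1/4}\le C_\eta\zeta u_j.$$
Supply all volumes that are still missing as balls near $p_0$. The minimality of $E$ gives
$$\Gamma_\rho\le C\eta^{1/N}\Gamma_\rho+C_\eta\zeta\,\Gamma_\rho+C_\eta\sum_{j\text{ new}}u_j^\alpha.$$
Fix $\eta$, and then $\zeta$, so that the first two terms can be absorbed. We obtain
$$\Gamma_\rho\le C\sum_{j\text{ new at }\rho}u_j(\rho)^\alpha.\tag{12}$$

Now fix a label $j$ and an integer $q\ge0$. Suppose that $j$ is new at two scales $\rho<\rho'$, with $u_j\in(2^{-q-1},2^{-q}]$ at both. Since $j$ is not old at $\rho$, we have $\rho'/\rho<(2^{q+1}\Lambda/\zeta)^8$. So there are at most $C(q+\log\Lambda)$ such scales. Summing (12) over all scales gives
$$\sum_\rho\Gamma_\rho\le Cm\sum_{q\ge0}2^{-\alpha q}(q+\log\Lambda)\le Cm\log\Lambda.\qquad∎$$

Lemma 6 also shows that its own density hypothesis rarely fails.

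**Lemma 7.** *There is $\Lambda_0=\Lambda_0(N)\ge2$ such that at most $Cm$ pairs $(i,\rho)$, with $\rho$ dyadic, have $\Theta_\rho(E^i)>\Lambda_0$.*

We call these pairs *bad*.

*Proof.* Let $\Lambda_0=2^{q_0}$ with $q_0$ large. For $q\ge q_0$, call $(i,r)$ a *peak of order $q$* if $r$ is dyadic and $\Theta_r(E^i)=\theta_r(E^i)\in(2^q,2^{q+1}]$.

At such a peak, choose a generic ball $B$ with radius between $r$ and $2r$ such that $\mu_{E^i}(B)>2^qr^{N-1}$. Discarding the contents of $B$ saves at least
$$\kappa^{-1}\mu_{E^i}(B)-Cr^{N-1}\ge c\,\mu_{E^i}(B).$$
The discarded part has $W_r\le C\mu_{E^i}(B)$, and the new interfaces lie on one sphere. So this is a surgery at scale $r$ with gain at least $c2^q$. By Lemma 6 with $\Lambda=2^{q+1}$, there are at most $Cmq2^{-q}$ peaks of order $q$.

Let $(i,\rho)$ be bad, and let the maximum defining $\Theta_\rho(E^i)$ be attained at $r=2^l\rho$. By (4), $(i,r)$ is a peak, and $\theta_r(E^i)>2^{l/2}\Lambda_0$. If its order is $q$, then $l<2q$. Hence the number of bad pairs is at most $Cm\sum_qq^22^{-q}\le Cm$. ∎

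## 7. Proof of Theorem 1

*A linear bound.* Discarding all of $E^i$ is a surgery at a dyadic scale with $\rho^{N-1}$ comparable to $\|\mu_{E^i}\|$, by the isoperimetric inequality. By Lemma 7, this scale is bad for at most $Cm$ indices $i$. Lemma 6 applied to the other indices gives
$$k\le Cm.\tag{13}$$

*Gluing two patches.* Fix a small $\delta\le\delta_0(N)$. Suppose that $a\ne b$, $\Delta(p_a,p_b)\le\delta$ and $\|\mu_{E^a}\|\ge\|\mu_{E^b}\|$. Choose $L:T_{p_b}M\to T_{p_a}M$ as in the definition of $\Delta$, with $\lambda\le e^{2\delta}$. In our charts, $L$ and $L^{-1}$ have norm at most $C$.

Let $F=LE^b$, and let $P_0$ be the perimeter for the constant integrand $h(0,\cdot)$ of patch $a$. The clusters shrink to the centres of their patches, so late in the sequence
$$P_0(F)\le(1+C\delta)P(E^b).$$
Apply Lemma 5 to $E^a$, $F$ and $P_0$, at a scale with $\rho^{N-1}\le c\|\mu_{E^b}\|$. By Lemma 5(iii) and (2),
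$$P(G)-P(E^a)\le P_0(G)-P_0(E^a)+o(1)\,(g+\|\mu_F\|),$$
uniformly in $\rho$. Replacing $E^a$ and $E^b$ by $G$ therefore saves at least $g/2-C\delta\|\mu_{E^b}\|$. By Lemma 5(i) and (ii), this is a surgery at every dyadic scale with
$$C\delta\|\mu_{E^b}\|\le\rho^{N-1}\le c\|\mu_{E^b}\|.$$
There are at least $c\log(1/\delta)$ such scales.

*Counting close pairs.* Suppose there are $n$ disjoint pairs $\{a,b\}$ with $\Delta(p_a,p_b)\le\delta$. Form all the corresponding surgeries, and omit those involving a bad pair $(i,\rho)$. By Lemma 7, at most $Cm$ are omitted. By Lemma 6 with $\Lambda=\Lambda_0$, at most $Cm$ remain. Therefore
$$n\log(1/\delta)\le Cm.\tag{14}$$
By (13), this also holds for $\delta_0<\delta<1$. It is a statement about the limit points $p_i$, so it holds for all $\delta\in(0,1)$ simultaneously.

*Each patch contains one component.* Suppose that $U_{E^i}$ is decomposable. Then $E^i$ splits into two nontrivial parts whose perimeters and interface measures add. The gluing construction applies to these two parts with $L=\mathrm{Id}$. It works for any fixed small $\delta$, late enough in the sequence. As above, we obtain $\log(1/\delta)\le Cm$, which is false for small $\delta$.

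So late terms have exactly $k$ indecomposable components. These have disjoint supports, and their diameters tend to zero.

*Conclusion.* Partition the points $p_i$ according to a cover by $\mathcal N(\delta)$ sets of $\Delta$-diameter at most $\delta$, and pair up the points within each class. At most one point per class is left over, so (14) gives (1).

Since $h$ is Lipschitz, $\Delta(p,q)\le C_M\operatorname{dist}(p,q)$, and hence $\mathcal N(\delta)\le C_M\delta^{-N}$. Taking $\delta=m^{-1/(2N)}$ gives $k\le C_M\sqrt m+Cm/\log m$. This proves (a).

In our charts, suitable translates of the bodies $K_{p_i}$ lie between $B_{1/\kappa}$ and $B_\kappa$. Classify them by the cubes they meet in a grid of mesh $c\delta$. This gives at most $\exp(C\delta^{-N})$ classes, each of $\Delta$-diameter at most $\delta$. For large $m$, take $\delta=(2C/\log m)^{1/N}$. Then (14) gives $k\le\sqrt m+Cm/\log\log m$. The remaining values of $m$ are covered by (13). This proves (b).

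Finally, if $\Delta\le\delta=e^{-2Cm}$, with $C$ the constant obtained in (1), then $k\le3/2$. Enlarging $C_N$ gives (c). ∎

## 8. Proof of Theorem 2

Fix $m\ge3$, and put $k=\lceil m/2\rceil$. For a volume vector $u$, write $|u|=\sum_ju_j$.

### 8.1 Euclidean bubbles gain little by touching

**Lemma 8.** *Every $m$-cluster in Euclidean $\mathbb R^n$ with volumes $u$ has perimeter at least $(1-\epsilon_n)\,n\omega_n^{1/n}\sum_ju_j^{1-1/n}$, where $\epsilon_n\to0$ exponentially as $n\to\infty$.*

*Proof.* Let $n\ge m+2$. A minimizer exists [A]. By the White–Hutchings symmetry theorem [H, §2], it is invariant under the isometries fixing some affine subspace of dimension at most $m-1$. It is therefore described by sets in the half-space $\Omega=\mathbb R^m\times(0,\infty)$, with last coordinate $r$ and weight $w=(n-m)\omega_{n-m}r^{n-m-1}$.

Let $T$ consist of the vectors of length at most $1$ making an angle at most $30^\circ$ with the $r$-axis, and let $H$ be its support function. Since $0\in T$ and $T$ has diameter $1$, unit vectors satisfy $0\le H(\nu)\le1$ and $H(\nu)+H(-\nu)\le1$. As in the method of paired calibrations [LM], the perimeter of the cluster is thus at least the sum, over its chambers $X$, of $\int_{\Omega\cap\partial^*X}H(\nu)w$.

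The weighted Wulff inequality [CRS, Theorem 1.3] gives
$$\int_{\Omega\cap\partial^*X}H(\nu)w\ge n\,w(T)^{1/n}w(X)^{1-1/n}.$$
Finally, $w(T)/\omega_n$ is the probability that the first $m$ coordinates of a uniform point of $S^{n-1}$ have norm at most $1/2$. This tends to $1$ exponentially. ∎

### 8.2 Product norms

On $\mathbb R^N=\mathbb R^n\times\mathbb R^{N-n}$, consider
$$h^{(n)}(\nu',\nu'')=\frac{|\nu'|+|\nu''|}{N(\omega_n\omega_{N-n})^{1/N}}.$$
Wulff's inequality reads $P(X)\ge|X|^\alpha$, with equality for products of two balls of equal radius. Let $J_n(u)$ be the infimum of $P$ over bounded clusters with volumes $u$. It is subadditive and $\alpha$-homogeneous. Put
$$g_n(u)=N\Big(\sum_ju_j^\alpha-J_n(u)\Big)\ge0.$$
As $N\to\infty$ with $n$ fixed and large, the following hold uniformly for bounded $u$.

- **(G1)** $g_n(u)\le s(n)|u|+o(1)$, where $s(n)=-n\log(1-\epsilon_n)$ tends to $0$ as $n\to\infty$.
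- **(G2)** $g_n(u)\le\sum_ju_j\log(|u|/u_j)+o(1)$.
- **(G3)** Given $n$ and a compact set of positive ratios, there is $c>0$ such that $g_n(u)\ge2c|u|-o(1)$ whenever $u$ has exactly two nonzero entries, with ratio in that set.

We use that $N(t^\alpha-t)\to-t\log t$ uniformly for bounded $t\ge0$. Then (G2) follows from $J_n(u)\ge|u|^\alpha$.

For (G1), let $f_j(x')$ and $\tilde f_j(x'')$ be the volumes of the two slices of $E_j$ through $(x',x'')$. Apply Lemma 8 to both families of slices. The perimeter for the integrand $|\nu'|+|\nu''|$ is then at least
$$\sum_j\int_{E_j}\Big[n(1-\epsilon_n)\Big(\frac{\omega_n}{\tilde f_j}\Big)^{1/n}+(N-n)(1-\epsilon_{N-n})\Big(\frac{\omega_{N-n}}{f_j}\Big)^{1/(N-n)}\Big].$$
The arithmetic–geometric mean inequality gives
$$P(E)\ge e^{-s(n)/N}(1-\epsilon_{N-n})\sum_j\int_{E_j}(f_j\tilde f_j)^{-1/N}.$$
Since $\int_{E_j}f_j\tilde f_j\le u_j^2$, Jensen's inequality bounds the $j$-th integral below by $u_j^\alpha$. This proves (G1).

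For (G3), cut a small cap off a ball in $\mathbb R^n$, and rescale to a body $Y$ of volume $\omega_n$. Write $\sigma\omega_n$ for the area of its flat face and $(n+\xi)\omega_n$ for its perimeter. Cutting does not increase perimeter and removes volume $o(\sigma)$, so $\xi/\sigma\to0$ as the cap shrinks.

Let $a,b$ be the two nonzero entries of $u$. Take the products of $Y$ and of its reflection in the flat face with concentric balls in $\mathbb R^{N-n}$, of volumes $a\omega_{N-n}$ and $b\omega_{N-n}$ respectively. After rescaling, this cluster gives
$$NJ_n(u)\le(n+\xi)(a+b)-\sigma\min(a,b)+(N-n)\big(a^{1-\frac1{N-n}}+b^{1-\frac1{N-n}}\big).$$
Hence $g_n(u)\ge\sigma\min(a,b)-\xi(a+b)-o(1)$, which proves (G3).

### 8.3 An allocation problem

For $i=1,\dots,k$ in turn, make the following choices.

1. Choose the volumes $v_{2i-1}$ and $v_{2i}$, omitting an index greater than $m$. Take $v_1=1$, and take each new ratio $v_j/v_{j-1}\ge2$ sufficiently large in terms of $m,c_1,\dots,c_{i-1}$.
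2. Choose $n_i$ so that $s_i=s(n_i)$ satisfies
$$s_i\sum_{j\le2i}v_j\le\frac{\min(1,c_1,\dots,c_{i-1})}{2k}.\tag{15}$$
3. If $i<k$, choose $c_i>0$ by (G3) for $n_i$, with the two entries ranging over $[v_{2i-1}/2,v_{2i-1}]$ and $[v_{2i}/2,v_{2i}]$. Put $c_k=0$.

None of these choices depends on $N$. Let $h_i=(1+c_i/N)h^{(n_i)}$.

An *allocation* is a decomposition $v=u^1+\dots+u^k$ into nonnegative vectors. We call the indices $i$ *sites*. The cost of an allocation is
$$\sum_i\Big(1+\frac{c_i}N\Big)J_{n_i}(u^i)=\sum_jv_j^\alpha+\frac1N\Big(\sum_i\Psi_i+o(1)\Big),$$
where
$$\Psi_i=\sum_ju^i_j\log\frac{v_j}{u^i_j}+c_i|u^i|-g_{n_i}(u^i).$$

**Claim.** *For large $N$, the infimum of the cost over allocations with some $u^i=0$ is strictly greater than the infimum over all allocations.*

*Proof.* We improve each such allocation by a fixed amount in $\sum\Psi_i$, so we suppress the uniform $o(1)$ errors.

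Call site $i$ *overloaded* if $u^i_j>v_j/(2k)$ for some $j>2i$. If it is not overloaded, then (G1), (15) and $\log(2k)\ge s_i$ give $\Psi_i\ge-1/(2k)$.

If site $i$ is overloaded, we show that
$$\Psi_i\ge c_i|u^i|/2\ge c_iv_{2i+1}/(4k)\ge2.\tag{16}$$
The last two inequalities follow from the definition and the choice of $v_{2i+1}$. For the first, write $u=u^i$. Let $j$ be the largest label with $u_j>v_j/(2k)$, and put $x=\sum_{l>j}u_l$.

Choose $\eta=\eta(m,c_i)>0$ so that the sum in (G2) is at most $c_i|u|/2$ whenever one entry is at least $(1-2\eta)|u|$. By the choice of the ratios, $\sum_{l<j}u_l\le\eta|u|$. There are three cases.

- If $x\le\eta|u|$, then (G2) gives (16).
- If $x\ge|u|/2$, the first sum in $\Psi_i$ is at least $x\log(2k)\ge s_i|u|$, and (G1) gives (16).
- Otherwise $|u|\le4v_j$. The first sum is at least $\eta|u|\log(v_{j+1}/(4v_j))\ge|u|$, and again (G1) gives (16).

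Thus an allocation with an overloaded site has $\sum\Psi_i\ge1$. It is improved by putting everything at site $k$, which gives $\sum\Psi_i\le0$.

Now suppose that no site is overloaded and that $u^i=0$. Put $t_j=\sum_{l>i}u^l_j$. For $j\ge2i-1$, the sites before $i$ hold less than half of label $j$, so $t_j\ge v_j/2$. In particular $i<k$.

Reallocate the contents of the sites after $i$: put $t_{2i-1}$ and $t_{2i}$ at site $i$, and all other $t_j$ at site $k$. By (G1) and (G3), $\sum\Psi_l$ decreases by at least
$$c_i(t_{2i-1}+t_{2i})+\sum_{l>i}\sum_ju^l_j\Big(\log\frac{t_j}{u^l_j}-s_l\Big).$$
The terms with $j>2l$ are nonnegative, since $t_j/u^l_j\ge k\ge2$. By (15), the other terms of the double sum total at least $-c_i/2$. Since $t_{2i-1}+t_{2i}\ge1$, the decrease is at least $c_i/2$. ∎

### 8.4 The manifold

Fix $N$ large enough for the Claim. Its strict inequality persists when the $h_i$ are replaced by sufficiently close smooth, symmetric, strongly convex norms. Make this replacement.

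On the flat torus with Lebesgue measure, choose small balls $O_1,\dots,O_k$ with disjoint closures. Choose smooth functions $a_i\ge0$ such that $a_i=\delta_{il}$ on $O_l$ and the interiors of the sets $\{a_i=1\}$ cover the torus. Then $h(x,\nu)=\sum_ia_i(x)h_i(\nu)$ defines a smooth, reversible, strongly convex Finsler structure.

Consider a minimal cluster with volumes $tv$, where $t$ is small. By Theorem 1, each component has small diameter. It therefore lifts to $\mathbb R^N$ and lies in a region where $h\ge h_i$ for some $i$. Assign it to such a site $i$.

If there were fewer than $k$ components, some site would be empty. By subadditivity, the perimeter would then be at least $t^\alpha$ times the larger infimum in the Claim. On the other hand, take bounded clusters that nearly attain the smaller infimum, rescale them by $t^{1/N}$, and place them in the balls $O_i$. For small $t$ this gives a competitor with strictly smaller perimeter, a contradiction. ∎
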